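\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}_R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{A short proof of convergence rates for nondominated sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The layers produced by nondominated sorting of random points approach the level sets of the solution to a Hamilton-Jacobi equation. Cook and Calder proved error estimates for this limit using inf-convolutions, semiconvexity estimates and a regularization of the corner of the domain. We give a short proof that needs none of these. It shows that the depth function and its limit nearly satisfy the same recursion over small boxes. For Lipschitz intensities we obtain the two-sided rate $n^{-1/3d}\log n$, uniformly up to the corner, which implies all of their convergence rates.
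\end{abstract}
\maketitle

\section{Introduction}

\emph{Nondominated sorting} ranks the candidate solutions of a multiobjective optimization problem by comparing their vectors of objective values \cite{deb}. For $x,y\in\R^d$, write $x\le y$ if $x_i\le y_i$ for every $i$. The minimal elements of a finite set $X\subset\R^d$ form its first \emph{Pareto front}. Deleting them and repeating gives the second front, the third, and so on. The index of the front containing $x$, called its \emph{Pareto depth}, is the length of a longest chain (totally ordered subset) among the points of $X$ below $x$.

Calder, Esedo\=glu and Hero \cite{CEH} showed that, for $n$ independent samples from a density $\rho$ on the positive orthant, the rescaled depth converges to the nondecreasing viscosity solution of $u_{x_1}\cdots u_{x_d}=\rho$ with zero boundary values. A second proof appears in \cite{Calder}. Cook and Calder \cite{CC} made the convergence quantitative. Their argument Taylor expands $u$, or an inf-convolution of $u$, and so requires Lipschitz and semiconvexity bounds. These degenerate at the boundary of the orthant. They therefore work first on a rounded domain, where they obtain one-sided rates $n^{-1/4d}$ and $n^{-1/3d}$ up to logarithms. Removing the rounding leaves exponents of order $d^{-3}$.

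In this paper we prove these estimates without using any regularity of $u$ beyond continuity and monotonicity. We compare $u$ with translates of the cone $d(x_1\cdots x_d)^{1/d}$, which solves the equation for $\rho=1$, and we approximate only $\rho$. The cone and the law of the longest chain in a box of constant intensity both depend on the box only through its volume. Thin boxes near the boundary thus need no special treatment, and one argument covers the rounded domains and the corner. The only substantial result we quote is the estimate of Bollob\'as and Brightwell \cite{BB} for uniform points in a cube, on which \cite{CC} also rests.

Several of our ingredients have a history. Cutting chains into pieces on which the density is almost constant is the method behind the qualitative limit theorems of Deuschel and Zeitouni \cite{DZ} and of \cite{CEH}. Our recursion is an approximate form of the dynamic programming principle in \cite[Lemma 2]{CEH}, although we derive it from the equation and do not use the variational formula. Comparison with cones comes from the theory of the infinity Laplacian \cite{CEG}. There, Armstrong and Smart \cite{AS} used it to pass to a finite difference equation, and Bungert, Calder and Roith \cite{BCR} obtained convergence rates on graphs by working at an intermediate length scale. We follow the same plan. Estimates of Bollob\'as--Brightwell type have also been used to compare chain lengths with proper time in Lorentzian geometry \cite{Cristina,Madsen}. Finally, the barrier in Lemma \ref{lem:pde} and the passage to i.i.d.\ samples are the devices used in \cite[Lemmas 3.1 and 6.2]{CC}.

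\section{Main results}

Fix $d\ge2$ and $k\ge1$. Let $\rho$ be a Lipschitz function on $[0,1]^d$ with
\[
0<\rho_{\min}\le\rho\le\rho_{\max}.
\]
For an integer $n\geq 1$, let $X_{n\rho}$ be a Poisson point process with intensity $n\rho$. The letter $C$ denotes positive constants, not always the same, that depend only on $d$, $k$, $\rho_{\min}$, $\rho_{\max}$ and the Lipschitz constant of $\rho$. We write $|x|_1=\sum_i|x_i|$, and $x<y$ when $x_i<y_i$ for every $i$. Boxes are denoted by $[x,y]=\{z:x\le z\le y\}$, and similarly $[x,y)$ and $(x,y)$.

For $R\in[0,1)$, set
\[
\Omega_R=\{x\in[0,1]^d:(x_1\cdots x_d)^{1/d}>R\},\qquad
\partial_R\Omega=\{x\in[0,1]^d:(x_1\cdots x_d)^{1/d}=R\},
\]
and $\Ob=\Omega_R\cup\partial_R\Omega$. The corner domain is the case $R=0$. We will use two properties of these sets. First, if $x\in\Ob$ and $x\le z\in[0,1]^d$, then $z\in\Ob$, and $z\in\Omega_R$ if $x<z$. Second, every $y\in\Ob$ has a multiple $sy\in\partial_R\Omega$ with $s\in[0,1]$.

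Let $u\in C(\Ob)$ be the nondecreasing viscosity solution of
\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
u_{x_1}\cdots u_{x_d}&=\rho&&\text{in }\Omega_R,\\
u&=0&&\text{on }\partial_R\Omega.
\end{aligned}\right.
\end{equation}
In particular $u\ge0$. Write $\ell(A)$ for the length of a longest chain in a finite set $A$, and let $c_d>0$ be the limit of $n^{-1/d}\ell$ for $n$ uniform points in the unit cube \cite{BW}. The scaled chain length and the scaled Pareto-depth function are
\[
\ell_n(S)=\frac{d}{c_d}\,n^{-1/d}\,\ell(S\cap X_{n\rho}),\qquad u_n(x)=\ell_n([0,x]\cap\Omega_R).
\]
Both $u$ and $u_n$ depend on $R$, but our constants do not.

\begin{theorem}\label{thm:main}
For every $n>C$, with probability at least $1-n^{-k}$,
\[
\sup_{\Ob}|u_n-u|\le Cn^{-1/3d}\log n\qquad\text{for all }R\in[0,1).
\]
\end{theorem}

The convergence rates of Cook and Calder follow at once.

\begin{corollary}\label{cor:CC}
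Let $\nu=\log^2n/\log\log n$. For every $n>C$, the following hold with probability at least $1-n^{-k}$.
\begin{enumerate}
\item[(a)] For all $R\in(0,1)$,
\begin{align*}
\sup_{\Omega_R}(u_n-u)&\le CR^{-(2d^2-d-1)/4}\,n^{-1/4d}\,\nu^{1/2},\\
\sup_{\Omega_R}(u-u_n)&\le CR^{-(2d^2-d)/3}\,n^{-1/3d}\,\nu^{2/3}.
\end{align*}
\item[(b)] For $R=0$,
\[
\sup_{[0,1]^d}(u_n-u)\le n^{-1/(2d^3+d^2+5d+1)},\qquad
\sup_{[0,1]^d}(u-u_n)\le n^{-1/(2d^3-d^2+3d+1)}.
\]
\end{enumerate}
\end{corollary}

Parts (a) and (b) contain Theorems 2.1 and 2.2 of \cite{CC}, respectively. (The domain $\Omega_1$ is empty, and almost surely no sample lies on $\partial_0\Omega$.) In \cite{CC} the bounds on $u-u_n$ assume $\rho\in C^2$, and in (a) both the failure probability and the threshold for $n$ deteriorate as $R\to0$. The semiconvexity estimate \cite[Theorem 2.3]{CC}, a tool in their proof, is neither used nor reproved here. We do not claim that our rate is optimal.

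As in \cite{CC}, the estimates carry over to samples of fixed size.

\begin{corollary}\label{cor:iid}
Let $Y_1,\dots,Y_n$ be i.i.d.\ with a density on $\R^d$ that equals $\rho$ on $[0,1]^d$. Then Theorem \ref{thm:main} and Corollary \ref{cor:CC} remain true with $\{Y_1,\dots,Y_n\}$ in place of $X_{n\rho}$.
\end{corollary}

\subsection{Definition of Viscosity Solution}
We use the equation only at interior points. Let $z\in\Omega_R\cap(0,1)^d$ and let $\varphi$ be smooth near $z$. The viscosity inequalities are
\begin{align}
\varphi_{x_1}(z)\cdots\varphi_{x_d}(z)&\ge\rho(z)&&\text{if $u-\varphi$ has a local minimum at $z$},\label{eq:super}\\
\varphi_{x_1}(z)\cdots\varphi_{x_d}(z)&\le\rho(z)&&\text{if $u-\varphi$ has a local maximum at $z$}.\label{eq:sub}
\end{align}
Our proof applies to any continuous nondecreasing function that satisfies these and vanishes on $\partial_R\Omega$. Such a function exists by \cite[Lemma 1 and Theorem 2]{CEH}, applied to $\rho\mathbf{1}_{\Omega_R}$. It is unique, as one sees by letting $h\to0$ in Lemmas \ref{lem:comp} and \ref{lem:pde} below.

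\subsection{Outline of Proof of Theorem \ref{thm:main}}
For a box $B\subset[0,1]^d$, define
\[
m(B)=d\Big(\int_B\rho\,dx\Big)^{1/d}.
\]
When $B$ is small, $m(B)$ is the predicted value of $\ell_n(B)$. Given a step size $h$, we show that $w=u$ and $w=u_n$ both satisfy
\[
w(y)\approx\max_x\big\{w(x)+m([x,y])\big\},
\]
where $x$ ranges over the points one step below $y$. Treating $\rho$ as constant during a step costs $O(h^2)$. The random error in a step is $O(n^{-1/2d}h^{1/2}\log^{3/2}n)$, which is also $O(h^2)$ if $h=n^{-1/3d}\log n$. The boundary is reached in $O(1/h)$ steps, so $|u_n-u|=O(h)$.

\subsection{Outline of Paper}
Section \ref{sec:pde} makes the recursion precise, proves a maximum principle for it, and verifies it for $u$. Section \ref{sec:chain} estimates the longest chain in all small boxes simultaneously. Section \ref{sec:proofs} verifies the recursion for $u_n$ and concludes.

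\section{Maximum Principle and cone estimates}\label{sec:pde}

Fix $R\in[0,1)$ and $h>0$. For $y\in\Ob$, consider the compact set
\[
T_y=\{x\in\Ob: x\le y,\ |y-x|_1\le h\}.
\]

\begin{definition}\label{def:approx}
Let $\delta\ge0$. A function $w:\Ob\to[0,\infty)$ is an \emph{$(h,\delta)$-solution} if, for every $y\in\Ob$,
\begin{enumerate}
\item[(i)] $w(y)\ge w(x)+m([x,y])-\delta$ for all $x\in T_y$;
\item[(ii)] $w(y)\le w(x)+m([x,y])+\delta$ for some $x\in T_y$ with $|y-x|_1=h$ or $w(x)=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:comp}
Any two $(h,\delta)$-solutions satisfy $|w_1-w_2|\le2\delta(d/h+1)$ on $\Ob$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $(w_1-w_2)(y)\le2\delta j$ whenever $|y|_1<jh$. The case $j=0$ is vacuous. Let $j\ge1$ and $|y|_1<jh$, and take the point $x$ given by (ii) for $w_1$. Subtracting (i) for $w_2$ gives
\[
(w_1-w_2)(y)\le(w_1-w_2)(x)+2\delta.
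\]
If $w_1(x)=0$, then $(w_1-w_2)(x)\le0$. Otherwise $|x|_1=|y|_1-h<(j-1)h$, and $(w_1-w_2)(x)\le2\delta(j-1)$ by induction. This proves the claim. Now take $j=\lfloor d/h\rfloor+1$, and then exchange $w_1$ and $w_2$.
\end{proof}

Let $f=\rho^{1/d}$, which is Lipschitz because $\rho\ge\rho_{\min}$. Fix $L$ with $0<L\le C$ and $|f(x)-f(y)|\le L|x-y|_1$ on $[0,1]^d$. The cone $G(z)=d(z_1\cdots z_d)^{1/d}$, defined for $z\ge0$, satisfies $G(z)\le|z|_1$ by the AM--GM inequality. For $z>0$, its partial derivatives are positive and have product $1$. By the mean value theorem for integrals,
\begin{equation}\label{eq:mvt}
m([x,y])=f(\xi)\,G(y-x)\quad\text{for some }\xi\in[x,y].
\end{equation}

\begin{lemma}\label{lem:pde}
For every $h>0$, the solution $u$ of \eqref{eq:pde} is an $(h,3Lh^2)$-solution.
\end{lemma}

\begin{proof}
Fix $y\in\Ob$ and set $a_\pm=f(y)\pm2Lh$, so that $a_-<f<a_+$ on $T_y$. By \eqref{eq:mvt},
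\[
|a_\pm G(y-x)-m([x,y])|\le3Lh^2\quad\text{for }x\in T_y.
\]
It therefore suffices to prove (i) with $a_-G(y-x)$, and (ii) with $a_+G(y-x)$, in place of $m([x,y])$ and with $\delta=0$. In both parts we take $\vare>0$ and use the barrier
\[
b(z)=\sum_{i=1}^d\frac1{y_i-z_i},\qquad z<y,
\]
which is positive, has positive partial derivatives, and blows up as any $z_i\to y_i$.

(i) Let $x\in T_y$. If $a_-\le0$ or $G(y-x)=0$, the inequality $u(y)\ge u(x)+a_-G(y-x)$ follows from monotonicity. So assume $a_->0$ and $x<y$, and put
\[
\varphi(z)=a_-G(z-x)-\vare b(z).
\]
Then $u-\varphi$ attains its minimum over $[x,y)$ at some point $\bar z$. Suppose that $\bar z>x$. Then $\bar z\in\Omega_R\cap(0,1)^d$ is a local minimum point, and for small $s>0$,
\[
\varphi(\bar z)-\varphi(\bar z-se_i)\ge u(\bar z)-u(\bar z-se_i)\ge0.
\]
Hence $0\le\varphi_{x_i}(\bar z)\le a_-G_{x_i}(\bar z-x)$ for each $i$. Now \eqref{eq:super} gives $\rho(\bar z)\le a_-^d$, contradicting $a_-<f(\bar z)$. Thus $\bar z_i=x_i$ for some $i$, so $G(\bar z-x)=0$. For every $z\in[x,y)$ it follows that
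\[
u(z)-a_-G(z-x)+\vare b(z)\ge u(\bar z)+\vare b(\bar z)\ge u(x).
\]
Letting $\vare\to0$ and then $z\to y$ gives $u(y)\ge u(x)+a_-G(y-x)$.

(ii) If $y\in\partial_R\Omega$, take $x=y$. Assume $y\in\Omega_R$, and put
\[
\Gamma=\{x\in T_y:|y-x|_1=h\text{ or }u(x)=0\},\qquad\varphi(z)=-a_+G(y-z)+\vare b(z).
\]
The set $T'=\{z\in T_y:z<y\}$ contains $sy$ for all $s<1$ close to $1$, and $u-\varphi$ attains its maximum over $T'$ at some point $\bar z$. Suppose that $\bar z\notin\Gamma$. Then $\bar z\in\Omega_R$, $\bar z<y$ and $|y-\bar z|_1<h$. So $\bar z$ lies in $\Omega_R\cap(0,1)^d$ and in the interior of $T'$. Since $\varphi_{x_i}(\bar z)\ge a_+G_{x_i}(y-\bar z)>0$ for each $i$, \eqref{eq:sub} gives $\rho(\bar z)\ge a_+^d$, contradicting $a_+>f(\bar z)$. Thus $\bar z$ belongs to the compact set $\Gamma$, and
\[
u(sy)-\vare b(sy)\le(u-\varphi)(sy)\le(u-\varphi)(\bar z)\le\max_{x\in\Gamma}\{u(x)+a_+G(y-x)\}.
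\]
Letting $\vare\to0$ and then $s\to1$ gives $u(y)\le u(x)+a_+G(y-x)$ for some $x\in\Gamma$.
\end{proof}

\section{Rates of convergence for the longest chain in small boxes}\label{sec:chain}

Let $H_t$ be the length of a longest chain in a Poisson process of constant intensity $t$ on $[0,1]^d$. We quote Theorems 3 and 9 of \cite{BB}.

\begin{theorem}[Bollob\'as and Brightwell]\label{thm:BB}
There is a constant $C_d$, depending only on $d$, such that for $t>C_d$ and $2<\lambda<t^{1/2d}/\log\log t$,
\[
\p\Big(|H_t-\E H_t|>C_d\lambda\,t^{1/2d}\frac{\log t}{\log\log t}\Big)\le4\lambda^2e^{-\lambda^2},
\qquad
0\le c_dt^{1/d}-\E H_t\le C_d\,t^{1/2d}\frac{\log^{3/2}t}{\log\log t}.
\]
\end{theorem}

From now on $h=n^{-1/3d}\log n$. We take $n>C$, so that $2d/n\le h\le1$ and $n^{1/3}\le\rho_{\max}nh^d\le n$.

\begin{lemma}\label{lem:boxes}
For every $n>C$, with probability at least $1-n^{-k}$, all $x\le y$ in $[0,1]^d$ with $|y-x|_1\le h$ satisfy
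\begin{equation}\label{eq:boxes}
m([x,y])-Ch^2\le\ell_n((x,y))\le\ell_n([x,y])\le m([x,y])+Ch^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $K=k+2d+1$. We first show that
\begin{equation}\label{eq:const}
\p\big(|H_t-c_dt^{1/d}|>Cn^{1/d}h^2\big)\le n^{-K}\qquad\text{for }0\le t\le\rho_{\max}nh^d.
\end{equation}
If $t\ge t_0:=n^{1/3}$, apply Theorem \ref{thm:BB} with $\lambda=\sqrt{(K+1)\log n}$, which is admissible for $n>C$. Outside an event of probability $4\lambda^2e^{-\lambda^2}\le n^{-K}$,
\[
|H_t-c_dt^{1/d}|\le Ct^{1/2d}\log^{3/2}n\le Cn^{1/2d}h^{1/2}\log^{3/2}n=Cn^{1/d}h^2.
\]
If $t<t_0$, then $H_t$ is stochastically dominated by $H_{t_0}$, and $t^{1/d}\le t_0^{1/d}\le n^{1/d}h^2$. So \eqref{eq:const} follows from the case $t=t_0$.

Next, fix a box $B=[p,q]\subset[0,1]^d$ with $|q-p|_1\le2h$. Its volume satisfies $|B|\le(2h/d)^d\le h^d$. Put $t_-=n|B|\min_B\rho$ and $t_+=n|B|\max_B\rho$. Chain lengths increase when points are added, and are unchanged by translations and by rescaling the coordinate axes. Hence $\ell(B\cap X_{n\rho})$ lies stochastically between $H_{t_-}$ and $H_{t_+}$. The numbers $d(t_\pm/n)^{1/d}$ are the maximum and minimum of $G(q-p)f$ on $B$, so by \eqref{eq:mvt} they are within $4Lh^2$ of $m(B)$. Therefore \eqref{eq:const} gives
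\begin{equation}\label{eq:onebox}
|\ell_n(B)-m(B)|\le Ch^2
\end{equation}
with probability at least $1-2n^{-K}$.

Call a closed box in $[0,1]^d$ a \emph{grid box} if its corners lie in $n^{-1}\Z^d$. There are at most $(n+1)^{2d}$ of them, and $2(n+1)^{2d}n^{-K}\le n^{-k}$ for $n>C$. So with probability at least $1-n^{-k}$, \eqref{eq:onebox} holds for all grid boxes $[p,q]$ with $|q-p|_1\le2h$.

Assume this event occurs, and let $x,y$ be as in the statement. Let $B^+$ be the smallest grid box containing $[x,y]$, and let $B^-$ be the largest grid box contained in $(x,y)$, or $B^-=\emptyset$ if there is none. Both satisfy \eqref{eq:onebox}, because $h+2d/n\le2h$. Also $|B^+\setminus B^-|\le4d/n$. Since $s\mapsto s^{1/d}$ is subadditive,
\[
m(B^+)-m(B^-)\le d(4d\rho_{\max}/n)^{1/d}\le Ch^2.
\]
Now \eqref{eq:boxes} follows from $B^-\subset(x,y)\subset[x,y]\subset B^+$.
\end{proof}

\section{Proofs of Convergence Rates}\label{sec:proofs}

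\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the event of Lemma \ref{lem:boxes}, which does not involve $R$. Let $R\in[0,1)$ and $y\in\Ob$. We check the two conditions of Definition \ref{def:approx} for $u_n$, with $\delta=Ch^2$.

(i) Let $x\in T_y$. The box $(x,y)$ is contained in $\Omega_R$ and lies strictly above $[0,x]$. A chain in $[0,x]\cap\Omega_R$ can thus be continued by any chain in $(x,y)$, and
\[
u_n(y)\ge u_n(x)+\ell_n((x,y))\ge u_n(x)+m([x,y])-Ch^2.
\]

(ii) Let $x^1\le\dots\le x^N$ be a longest chain in $[0,y]\cap\Omega_R\cap X_{n\rho}$, where $N=0$ is allowed. Set $x^{N+1}=y$ and choose $x^0\in\partial_R\Omega$ with $x^0\le x^1$. The polygonal path through $x^0,\dots,x^{N+1}$ is nondecreasing and stays in $\Ob$. Let $x$ be the point of this path with $|y-x|_1=h$, or let $x=x^0$ if there is no such point. Then $x\in T_y$, and in the second case $u_n(x)=0$ because $[0,x^0]$ does not meet $\Omega_R$. Every point of the chain lies in $[0,x]\cap\Omega_R$ or in $[x,y]$, so
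\[
u_n(y)\le u_n(x)+\ell_n([x,y])\le u_n(x)+m([x,y])+Ch^2.
\]

Thus $u_n$ is an $(h,Ch^2)$-solution, and so is $u$ by Lemma \ref{lem:pde}. Lemma \ref{lem:comp} yields
\[
\sup_{\Ob}|u_n-u|\le Ch^2(d/h+1)\le Ch=Cn^{-1/3d}\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CC}]
The powers of $R$ in (a) are at least $1$. The second bound in (a) follows from Theorem \ref{thm:main} because $\log n\le\nu^{2/3}$ for $n>C$. Each of the other three right-hand sides is at least $n^{-\beta}$ for some $\beta<1/(3d)$ depending only on $d$, and so exceeds $Cn^{-1/3d}\log n$ for $n>C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Take a Poisson process on $\R^d$ whose intensity is $n$ times the given density. Conditioned on having exactly $n$ points, it has the law of $\{Y_1,\dots,Y_n\}$. By Stirling's formula, the conditioning event has probability $n^ne^{-n}/n!\ge1/(e\sqrt n)$. Applying Lemma \ref{lem:boxes} with $k+1$ in place of $k$, we see that \eqref{eq:boxes} holds for the i.i.d.\ sample outside an event of probability at most $e\sqrt n\,n^{-k-1}\le n^{-k}$. The rest of the argument is deterministic.
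\end{proof}

\end{document}
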